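\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\chif}{\chi_f}
\newcommand{\den}{\operatorname{den}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\sdp}{\operatorname{sd}_{\mathrm{pl}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sym}{\mathbin{\triangle}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\title{Denominators and complexity of fractional chromatic numbers\\ of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
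\begin{document}
\maketitle

\begin{abstract}
Let $\sdp(n)$ be the largest denominator of the fractional chromatic number of a planar graph on $n$ vertices. A bound of Chv\'atal, Garey and Johnson, valid for all graphs, gives $\sdp(n)\le n^{n/2}$. We prove that planar graphs attain this exponent:
\[
\sdp(n)\ge n^{n/2}(\log n)^{-O(n)}.
\]
We also prove that it is NP-complete to decide whether a planar graph has fractional chromatic number at most $3$. Both results hold with bounded maximum degree. They yield a dichotomy for minor-closed classes. Either the denominators are at most exponential and the fractional chromatic number can be computed in polynomial time, or the denominators reach $n^{(1/2+o(1))n}$ and the computation is NP-hard.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite, without loops or parallel edges. The fractional chromatic number $\chif(G)$ is the least total weight that can be placed on the independent sets of $G$, using nonnegative weights, so that every vertex is covered with weight at least $1$. It is a rational number, and we write $\den(\chif(G))$ for its denominator in lowest terms. Let $\sd(n)$ be the maximum of this denominator over all $n$-vertex graphs, and let
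\[
\sdp(n)=\max\{\den(\chif(G)): G\text{ is planar and }|V(G)|=n\}.
\]

Answering a question of Erd\H{o}s, Chv\'atal, Garey and Johnson~\cite{CGJ} showed that $\sd(n)$ grows faster than any polynomial. They also obtained the upper bound
\begin{equation}\label{eq:upper}
\sd(n)\le n^{n/2}.
\end{equation}
Alon, Tuza and Voigt~\cite{ATV} lowered it to $2^{-n}(n+1)^{(n+1)/2}$, and Xu and Zhu~\cite{XZ} saved a further factor $n^{\Omega(\log n)}$. The first exponential lower bound is due to Fisher~\cite{Fisher}, who used iterated Mycielski graphs. Bonamy, Hylasov\'a, Kaiser and Sereni~\cite{BHKS} raised the base of the exponential to $\sqrt2$ by means of tower graphs. Xu and Zhu~\cite{XZ} raised it to $3^{1/3}$ by evaluating the towers over all complete graphs.

The bound~\eqref{eq:upper} comes from Hadamard's inequality and takes no account of the structure of the graph. Planar graphs are sparse and have small separators, and up to isomorphism there are only $2^{O(n)}$ of them on $n$ vertices. Our main result is that they nevertheless attain the exponent in~\eqref{eq:upper}. All logarithms are natural.

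\begin{theorem}\label{thm:main}
There are constants $C$ and $\Delta$ such that, for every sufficiently large $n$, some planar graph $G$ with $n$ vertices and maximum degree at most $\Delta$ satisfies
\[
\den(\chif(G))\ge n^{n/2}(\log n)^{-Cn}.
\]
Consequently, $\log\sdp(n)=(\frac12+o(1))\,n\log n$.
\end{theorem}

We do not evaluate $\chif(G)$. We show that it exceeds a number $3+1/k$ by a positive but extremely small amount, because the colourings of $G$ encode a badly conditioned linear system. For $0/1$ matrices, condition numbers of order $n^{(1/2+o(1))n}$ go back to H\aa stad~\cite{Hastad} and to Alon and V\~u~\cite{AV}, whose constructions use the characters of the discrete cube. We also exploit orthogonality, in the form of a finite Radon transform. The main difficulty is to realise the system in a planar graph at a cost of $1+o(1)$ vertices per equation, since any larger constant would lower the exponent. This is done by patches of the triangular lattice. When suitably controlled along its boundary, a patch with $L^2$ vertices forces a random variable with $L^2$ values to be uniformly distributed.

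The gadgets that control the patches also determine the complexity of fractional colouring in the plane. For general graphs, computing $\chif$ is NP-hard by work of Gr\"otschel, Lov\'asz and Schrijver~\cite{GLS}. We know of no earlier hardness result for planar graphs.

\begin{theorem}\label{thm:hard}
There is a constant $\Delta$ such that it is NP-complete to decide whether a planar graph $G$ of maximum degree at most $\Delta$ satisfies $\chif(G)\le3$.
\end{theorem}

Garey, Johnson and Stockmeyer~\cite{GJS} proved the corresponding statement for ordinary $3$-colouring. The two problems differ: Chiu et al.~\cite{Chiu} found planar graphs with $\chi=4$ and $\chif=3$, refuting a conjecture of Gimbel, K\"undgen, Li and Thomassen~\cite{GKLT}. Moreover, the crossover gadget of~\cite{GJS} does not transmit fractional colourings. We construct one that does. It is based on the familiar way of crossing two wires with three exclusive-or gates (see McColl~\cite{McColl}).

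The two theorems lead to a classification of all minor-closed classes.

\begin{theorem}\label{thm:dichotomy}
Let $\mathcal C$ be a minor-closed class of graphs.
\begin{enumerate}
\item[(i)] If some planar graph is not in $\mathcal C$, then every $n$-vertex graph $G\in\mathcal C$ satisfies $\den(\chif(G))\le 2^{O_{\mathcal C}(n)}$, and $\chif$ can be computed in polynomial time on $\mathcal C$.
\item[(ii)] Otherwise, the maximum of $\den(\chif(G))$ over the $n$-vertex graphs $G\in\mathcal C$ is $n^{(1/2+o(1))n}$, and computing $\chif$ on $\mathcal C$ is NP-hard.
\end{enumerate}
\end{theorem}

\section{Proof of the hardness result}\label{sec:hard}

For $r>0$, let $\Omega=[0,r)$, and write $|A|$ for the Lebesgue measure of $A\subseteq\Omega$. All sets and functions on $\Omega$ are measurable, and null sets are ignored. A \emph{unit set} is a set of measure $1$. An \emph{$r$-colouring} of $G$ gives each vertex a unit set so that adjacent vertices receive disjoint sets. It exists if and only if $\chif(G)\le r$. When a colouring is understood, we use the same letter for a vertex and its set. The formula $\dist(a,b)=|a\setminus b|=1-|a\cap b|$ defines a metric on unit sets.

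In this section, $r=3+\eta$ with $0\le\eta\le\frac12$. Theorem~\ref{thm:hard} needs only $\eta=0$, and positive values of $\eta$ are used in Section~\ref{sec:lower}. The phrase \emph{bounded degree} always refers to an absolute constant.

A \emph{gadget} is a graph with a list of distinct vertices, called \emph{terminals}. The relation it \emph{defines} consists of the assignments of unit sets to the terminals that extend to an $r$-colouring. Whether an assignment extends depends only on the measures of the regions of its Venn diagram. A gadget is \emph{planar} if it can be drawn in a closed disc without crossings, with the terminals on the boundary in the listed order. Gadgets are attached to other graphs only at their terminals.

\subsection{Links and crossovers}

A \emph{link of length $x$} is a planar gadget with two terminals whose maximum distance, over all $r$-colourings, is $x$. Thus every pair of unit sets at distance exactly $x$ extends to the link.

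\begin{lemma}\label{lem:links}
The following hold.
\begin{enumerate}
\item[(i)] The diamond $K_4-e$, with its nonadjacent vertices as terminals, is a link of length $\eta$.
\item[(ii)] If $x+y\le1$, then links of lengths $x$ and $y$ joined in series form a link of length $x+y$.
\item[(iii)] For $r=3$, there is a link of length $\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
The terminals of the diamond are arbitrary unit subsets of a set of measure $r-2$, which gives (i). The upper bound in (ii) is the triangle inequality, and it is attained by the intervals $[0,1)$, $[x,1+x)$ and $[x+y,1+x+y)$.

For (iii), we use the crossover of~\cite{GJS}. Take a wheel with hub $c$ and rim $w_0w_1w_2w_3$, surround it by a cycle $u_0v_0u_1v_1u_2v_2u_3v_3$, and join each $w_i$ to $u_i$ and $v_i$. The terminals are $u_0$ and $u_2$. Since $r=3$, the sets on any triangle partition $\Omega$. Hence $w_0=w_2$, and each point of $c$ lies in exactly one of $u_i,v_i$ for every $i$. Such a point occupies four vertices of the $8$-cycle, so it lies in all the $u_i$ or in none. Thus $u_0\cap c=u_2\cap c$; let $x$ be the measure of this set. The sets $u_0\setminus c$ and $u_2\setminus c$ have measure $1-x$ and lie in $w_1$. Therefore $\dist(u_0,u_2)\le\min\{x,1-x\}\le\frac12$.

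To attain equality, cut $\Omega$ into six sets of measure $\frac12$, named $1,\ldots,6$. Put $c=12$, $w_0=w_2=34$ and $w_1=w_3=56$, and colour the $8$-cycle by $15,26,13,24,16,25,13,24$.
\end{proof}

A \emph{crossover} is a planar gadget with terminals $a,b,a',b'$ that defines the relation $a=a'$, $b=b'$. In particular, it places no restriction on $|a\cap b|$.

\begin{lemma}\label{lem:crossover}
A crossover can be assembled from a constant number of edges and links of length $\frac12$.
\end{lemma}

\begin{proof}
We first construct a \emph{sum gadget}, which is planar and defines the relation
\begin{equation}\label{eq:sum}
|a_0\cap a_1|=\tfrac12,\qquad a_2=a_0\sym a_1.
\end{equation}
Take a hexagon $a_0m_0a_1m_1a_2m_2$ and a triangle $w_0w_1w_2$ inside it. Connect $w_i$ to each of $a_i,m_i,a_{i+1}$ by a link of length $\frac12$, with indices modulo $3$; see Figure~\ref{fig:crossover}. Each of these three sets meets $w_i$ in measure at least $\frac12$, and $m_i$ is disjoint from the other two. Hence
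\[
A_i:=w_i\cap a_i=w_i\setminus m_i=w_i\cap a_{i+1}
\]
has measure $\frac12$. The sets $A_i$ are disjoint because the $w_i$ are, so $a_i=A_{i-1}\cup A_i$. This gives~\eqref{eq:sum}. Conversely, every triple satisfying~\eqref{eq:sum} has this form. As $r\ge3$, there are disjoint sets $P_0,P_1,P_2$ of measure $\frac12$ outside $A_0\cup A_1\cup A_2$, and we extend the colouring by $w_i=A_i\cup P_i$ and $m_i=P_i\cup P_{i+1}$.

Next, put a new vertex $c$ in the middle of four terminals $a,b,a',b'$, and place sum gadgets on $(a,b,c)$, $(b,a',c)$ and $(a',b',c)$. This planar gadget defines the relation
\[
a=a',\qquad b=b',\qquad |a\cap b|=\tfrac12.
\]
We call it a \emph{weak crossover}.

Finally, take terminals $a,b,a',b'$ and new vertices $x,y,x',y',b''$. Place sum gadgets on $(a,x,y)$ and $(a',x',y')$, and weak crossovers on $(x,b,x',b'')$ and $(y,b'',y',b')$, as in Figure~\ref{fig:crossover}. Every colouring has $b=b''=b'$ and $a'=x'\sym y'=x\sym y=a$. Conversely, let $a$ and $b$ be any unit sets. Choose $U\supseteq a\cup b$ with $|U|=2$, and let $x$ consist of half of each of the four regions into which $a$ and $b$ divide $U$. Then $y=a\sym x$ also consists of half of each region. So $x$ and $y$ are unit sets that meet each of $a$ and $b$ in measure $\frac12$, and the colouring extends.
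\end{proof}

\begin{figure}[tbp]
\centering
\begin{tikzpicture}[font=\small,v/.style={circle,draw,fill=white,inner sep=0pt,minimum size=16pt}]
\node[v] (a0) at (90:2.1) {$a_0$};
\node[v] (m0) at (150:2.1) {$m_0$};
\node[v] (a1) at (210:2.1) {$a_1$};
\node[v] (m1) at (270:2.1) {$m_1$};
\node[v] (a2) at (330:2.1) {$a_2$};
\node[v] (m2) at (30:2.1) {$m_2$};
\node[v] (w0) at (150:0.8) {$w_0$};
\node[v] (w1) at (270:0.8) {$w_1$};
\node[v] (w2) at (30:0.8) {$w_2$};
\draw (a0)--(m0)--(a1)--(m1)--(a2)--(m2)--(a0);
\draw (w0)--(w1)--(w2)--(w0);
\draw[dashed] (a0)--(w0)--(a1)--(w1)--(a2)--(w2)--(a0);
\draw[dashed] (w0)--(m0) (w1)--(m1) (w2)--(m2);
\begin{scope}[xshift=6.8cm]
\draw[fill=black!12] (-2.9,0)--(-1.4,0.9)--(-1.4,-0.9)--cycle;
\draw[fill=black!12] (2.9,0)--(1.4,0.9)--(1.4,-0.9)--cycle;
\draw[fill=black!12] (-1.4,0.9)--(0,1.8)--(1.4,0.9)--(0,0)--cycle;
\draw[fill=black!12] (-1.4,-0.9)--(0,-1.8)--(1.4,-0.9)--(0,0)--cycle;
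\node[v] at (-2.9,0) {$a$}; \node[v] at (2.9,0) {$a'$};
\node[v] at (-1.4,0.9) {$x$}; \node[v] at (1.4,0.9) {$x'$};
\node[v] at (-1.4,-0.9) {$y$}; \node[v] at (1.4,-0.9) {$y'$};
\node[v] at (0,1.8) {$b$}; \node[v] at (0,0) {$b''$}; \node[v] at (0,-1.8) {$b'$};
\end{scope}
\end{tikzpicture}
\caption{Left: the sum gadget, with links of length $\frac12$ drawn dashed. Right: the crossover. Shaded triangles are sum gadgets, and shaded quadrilaterals are weak crossovers.}
\label{fig:crossover}
\end{figure}

\begin{lemma}\label{lem:planar}
Suppose there is a link of length $\frac12$ with bounded degree and at most $s$ vertices. Then the relation defined by any gadget on $N$ vertices is also defined by a planar gadget with bounded degree and $O(N^4s)$ vertices.
\end{lemma}

\begin{proof}
A \emph{wire} between two vertices will stand for the requirement that their sets be equal. Replace each vertex $v$ by $\deg(v)+1$ copies, joined in a path by wires. The first copy is a terminal if $v$ is, and the others are assigned to the edges at $v$. For each edge, connect the two copies assigned to it by a curve. Draw this structure in a disc, with the terminals on the boundary in the required order and with $O(N^4)$ simple crossings. Turn a short uncrossed piece of each curve into an edge, and its two remaining pieces into wires.

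Subdivide the wires so that each has at most one crossing and any two crossing wires have four distinct ends. Replace each crossing pair by a crossover. Replace each uncrossed wire by a crossover whose terminals $b,b'$ are attached to nothing else. The relation is unchanged. The degree is bounded because every vertex was on at most three wires or edges.
\end{proof}

\subsection{Pointwise conditions and completion of the proof}\label{subsec:pointwise}

A \emph{pointwise condition} on unit sets $a_1,\ldots,a_h$ requires that $(\one_{a_1}(\omega),\ldots,\one_{a_h}(\omega))\in\Phi$ for all $\omega\in\Omega$, where $\Phi\subseteq\{0,1\}^h$ is given.

\begin{lemma}\label{lem:pointwise}
Suppose there is a link of length $1-\eta$ with at most $s$ vertices. Then every pointwise condition on $h\ge1$ sets is defined by a gadget, not necessarily planar, with $O_h(s)$ vertices.
\end{lemma}

\begin{proof}
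A \emph{frame} consists of triangles $bcf$ and $bcf'$, a link of length $1-\eta$ from $f$ to a vertex $g$, and the edge $gf'$. In any colouring, $|f\cap f'|\le|f\setminus g|\le1-\eta$. Thus $|f\cup f'|\ge r-2$, and $b,c,f,f'$ cover $\Omega$. Any disjoint unit sets $b,c$ extend to the frame: let $f\cup f'$ be the complement of $b\cup c$, and let $g$ be the union of $f\setminus f'$ and a subset of $b$ of measure $1-\eta$. Joining a new vertex $a$ to $f$ and $f'$ therefore defines the relation
\begin{equation}\label{eq:split}
a\subseteq b\cup c,\qquad b\cap c=\varnothing.
\end{equation}

We next define the relation $a_1\cap\cdots\cap a_j=\varnothing$ by induction on $j\ge2$. For $j=2$, use an edge. For $j\ge3$, take new vertices $b,c$, impose~\eqref{eq:split} on $(a_1,b,c)$, join $b$ to $a_2$, and require $c\cap a_3\cap\cdots\cap a_j=\varnothing$. This forces $a_1\cap a_2\subseteq c$, so the intersection of the $a_i$ is empty. Conversely, suppose that this intersection is empty, and put $x=|a_1\cap a_2|$. Form $c$ by adding to $a_1\cap a_2$ a set of measure $1-x$ outside $a_1\cup a_3$. Form $b$ by adding to $a_1\setminus a_2$ a set of measure $x$ outside $a_1\cup a_2\cup c$. The two excluded sets have measures at most $2$ and $3-2x$, so both choices are possible, and all the requirements hold.

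It remains to forbid a single pattern $\pi\in\{0,1\}^h$. Take a new frame, and do the following for each of its four covering vertices $z\in\{b,c,f,f'\}$. For every $i$ with $\pi_i=0$, add a vertex $\bar a_i$ and impose~\eqref{eq:split} on $(z,a_i,\bar a_i)$. This can be satisfied for any $z$ and $a_i$, and it forces $z\cap\bar a_i=z\setminus a_i$. Now require
\[
z\cap\bigcap_{\pi_i=1}a_i\cap\bigcap_{\pi_i=0}\bar a_i=\varnothing.
\]
This says precisely that no point of $z$ has pattern $\pi$.
\end{proof}

A \emph{bit} is a group of four vertices. Its value at $\omega\in\Omega$ is the parity of the number of their sets containing $\omega$. Every function $\Omega\to\{0,1\}$ arises in this way. Indeed, cut its support into four parts $X_1,\ldots,X_4$ of equal measure $x\le1$. Choose sets $P$ and $P'$ of measure $1-x$ outside $X_1\cup X_2$ and $X_3\cup X_4$, respectively, and use
\begin{equation}\label{eq:bit}
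X_1\cup P,\qquad X_2\cup P,\qquad X_3\cup P',\qquad X_4\cup P'.
\end{equation}
A Boolean relation among at most three bits, such as a clause or a gate of a circuit, is a pointwise condition on at most twelve vertices.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The problem is in NP, because a basic optimal fractional colouring of an $n$-vertex graph uses at most $n$ independent sets, with weights of polynomial bit length.

Take $r=3$. Lemma~\ref{lem:links} supplies links of lengths $\frac12$ and $1$. Given a $3$-CNF formula, introduce a bit for each variable and impose each clause by Lemma~\ref{lem:pointwise}. In an $r$-colouring of the resulting graph, the values of the bits at almost any point satisfy the formula. Conversely, a satisfying assignment, viewed as a family of constant functions, gives an $r$-colouring. Now apply Lemma~\ref{lem:planar} to this graph, with no terminals. The whole construction takes polynomial time.
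\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

We work at the value
\[
r=\frac Lk=3+\frac1k,\qquad\text{where } L=3k+1\ge7\text{ is a power of }7.
\]
Note that $k$ is even. Probabilities on $\Omega$ refer to a uniformly random point, so a unit set has probability $k/L$. We first make the gadgets of Section~\ref{sec:hard} available at this value of $r$. We then use them to convert tests on a probability distribution into a planar graph, and choose tests that force a very small positive quantity.

\subsection{Links of logarithmic size}

Chains of diamonds give links of lengths $\frac12$ and $1-\frac1k$ with $O(k)$ vertices. These are too large, since the boundary of a patch would then cost more than its interior. We obtain smaller links by perturbing a gadget built for $r=3$.

\begin{lemma}\label{lem:small-links}
For $r=3+\frac1k$ and every integer $1\le j\le k$, there is a link of length $j/k$ with bounded degree and $O(\log k)$ vertices.
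\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:links}, \ref{lem:planar} and~\ref{lem:pointwise}, there is a fixed planar gadget $\Gamma$ with terminals $a,a',b,b'$ which, for $r=3$, defines the relation $b\setminus b'\subseteq a\sym a'$. For $x,\eta\ge0$, let $\psi(x,\eta)$ be the maximum of $\dist(b,b')$ over the $(3+\eta)$-colourings of $\Gamma$ with $\dist(a,a')\le x$. Then
\[
\psi(x,0)=2x\qquad(0\le x\le\tfrac12).
\]
Taking the weights of the independent sets of $\Gamma$ as variables, we see that $\psi(x,\eta)$ is the value of a feasible bounded linear programme in which $x$ and $\eta$ occur only on the right-hand side. By duality, $\psi$ is the minimum of finitely many functions $\alpha+\beta x+\gamma\eta$ with rational coefficients. Each has $\gamma\ge0$, since $\psi\ge0$ for all $\eta\ge0$.

For each of these functions, $\alpha+(\beta-2)x$ is nonnegative on $[0,\frac12]$. If it vanishes at $x=\frac14$, then $(\alpha,\beta)=(0,2)$. This happens for at least one function; let $\gamma_0$ be the least corresponding value of $\gamma$. For the remaining functions, $\alpha+(\beta-2)x\ge\varepsilon x$ on $[0,\frac14]$, with a common $\varepsilon>0$. So there is a constant $M\ge1$ such that
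\begin{equation}\label{eq:doubling}
\psi(x,\eta)\le2x+\gamma_0\eta,\qquad\text{with equality if }M\eta\le x\le\tfrac14.
\end{equation}
Now let $\eta=1/k$, and attach a link of length $x\in[M\eta,\frac14]$ between $a$ and $a'$. The result is a link from $b$ to $b'$ of length $2x+\gamma_0\eta$. Indeed, by the inequality in~\eqref{eq:doubling}, a colouring attaining $\psi(x,\eta)$ has $\dist(a,a')=x$, and so it extends to the attached link.

Fix an integer $B\ge4$ with $B\gamma_0\in\Z$. We claim that, for each real $y\in[1,k/4]$, there is a link of length $y'\eta$, where
\[
y-1<y'\le y\qquad\text{and}\qquad By'\in\Z,
\]
made of $O(1+\log y)$ copies of $\Gamma$ and diamonds. If $y\le2M+\gamma_0+2$, join $\lfloor y\rfloor$ diamonds in series. Otherwise, apply the claim recursively to $(y-\gamma_0)/2$, which exceeds $M+1$, and attach the resulting link to $\Gamma$. The new length, divided by $\eta$, lies in $(y-2,y]$. Adding at most one diamond in series proves the claim.

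If $j<B$, use $j$ diamonds. Otherwise, join in series $B$ copies of the link for $y=j/B$. The length is $j'\eta$ for an integer $j'\in(j-B,j]$, and we add $j-j'$ diamonds. Every vertex lies in at most two of the copies of $\Gamma$ and diamonds used, so the degree is bounded.
\end{proof}

Taking $j=k/2$ and $j=k-1$, we may now use Lemmas~\ref{lem:planar} and~\ref{lem:pointwise} with $s=O(\log L)$.

\subsection{The triangular patch}

Let $T^\circ$ have vertex set $\{0,\ldots,L-1\}\times\Z_L$. Join $(t,i)$ to $(t,i+1)$ and, when $t<L-1$, to $(t+1,i)$ and $(t+1,i-1)$. We call $t$ the \emph{row} and $i$ the \emph{column}. The \emph{patch} $T$ is obtained from this triangulated cylinder by deleting the edges between columns $0$ and $L-1$. It is a parallelogram in the triangular lattice, and its boundary cycle consists of the first and last rows and columns.

For $p\in\Z_L$, put
\[
K(p)=\{p,p+3,\ldots,p+3(k-1)\}\subseteq\Z_L.
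\]
This set determines $p$, since its only cyclic gap of length $4$ ends at $p$. Suppose that an independent set of $T^\circ$ meets row $t$ in $K(p)$. The positions available in row $t+1$ are then
\[
p+1,\ p+4,\ \ldots,\ p+3k-2,\qquad\text{and}\qquad p+3k-1=p-2,
\]
and the last two are adjacent. Consequently,
\begin{equation}\label{eq:next-row}
\begin{gathered}
\text{row $t+1$ contains at most $k$ elements of the set, and}\\
\text{the choices with exactly $k$ elements are $K(p+1)$ and $K(p-2)$.}
\end{gathered}
\end{equation}

Let $\Sigma=\Z_L\times\{0,\ldots,L-1\}$. For $(y,\tau)\in\Sigma$, define
\[
p_t=p_t(y,\tau)=y+t-3\max\{t-\tau,0\}\in\Z_L,
\qquad
I(y,\tau)=\bigcup_{t=0}^{L-1}\{t\}\times K(p_t).
\]
The step $p_{t+1}-p_t$ is $1$ for $t<\tau$ and $-2$ for $t\ge\tau$, so $I(y,\tau)$ is independent in $T^\circ$. For $p\in\Z_L$, let $\bar p$ be its representative in $\{2,\ldots,L+1\}$. Since $\bar p+3(k-1)\le2L-3$, we have
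\begin{equation}\label{eq:columns}
0\in K(p)\iff\bar p\equiv1\pmod3,
\qquad
L-1\in K(p)\iff\bar p\equiv0\pmod3.
\end{equation}

\begin{lemma}\label{lem:patch}
Let $(y,\tau):\Omega\to\Sigma$ be a random variable such that
\begin{equation}\label{eq:side}
\tau\text{ is uniform}\qquad\text{and}\qquad \E\,\bar p_t=\frac{L+3}2\quad(0\le t<L).
\end{equation}
Then $(y,\tau)$ is uniform on $\Sigma$ if and only if $T$ has an $r$-colouring in which every boundary vertex $v$ receives the set $\{\omega: v\in I(y(\omega),\tau(\omega))\}$.
\end{lemma}

\begin{proof}
If $(y,\tau)$ is uniform, then so is each $p_t$. Every vertex therefore belongs to $I(y,\tau)$ with probability $k/L$, and the formula in the statement colours the whole patch.

Conversely, take such a colouring, and let $J$ be the set of vertices whose sets contain the random point $\omega$. Then $J$ agrees with $I(y,\tau)$ on the boundary. Each deleted edge has both ends on the boundary, so $J$ is independent in $T^\circ$. We show that $J=I(y,\tau)$.

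Row $0$ of $J$ is $K(p_0)$, and every row of $J$ has expected size $k$. By~\eqref{eq:next-row} and induction, row $t$ of $J$ is almost surely of the form $K(p'_t)$, and $p'_{t+1}-p'_t\in\{1,-2\}$. For every $i\in\Z_L$,
\[
0=\Pr(i\in K(p'_t))-\Pr(i-3\in K(p'_t))=\Pr(p'_t=i)-\Pr(p'_t=i-3k).
\]
As $-3k=1$ in $\Z_L$, the variable $p'_t$ is uniform.

Put $e_t=\bar p_t-\bar p'_t$. The boundary rows give $e_0=e_{L-1}=0$. The boundary columns and~\eqref{eq:columns} give $3\mid e_t$. Comparing the steps of $p$ and $p'$, we have $e_{t+1}-e_t\equiv\varepsilon_t\pmod L$, where $\varepsilon_t\in\{0,3\}$ for $t<\tau$ and $\varepsilon_t\in\{0,-3\}$ for $t\ge\tau$. The integer $e_{t+1}-e_t-\varepsilon_t$ is divisible by $3L$ and has absolute value at most $2L+1$, so it is zero. Thus the sequence $(e_t)$ is nondecreasing up to $t=\tau$ and nonincreasing afterwards, which gives $e_t\ge0$. On the other hand, \eqref{eq:side} and the uniformity of $p'_t$ give $\E e_t=0$. Hence $p_t=p'_t$ almost surely, and every $p_t$ is uniform.

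Let $\zeta\ne1$ be an $L$th root of unity, and put $a_u=\E[\zeta^y\one_{\tau=u}]$ for $0\le u<L$. The uniformity of $p_t$ gives
\[
S_t:=\sum_{u=0}^{L-1}a_u\zeta^{-3\max\{t-u,0\}}=0\qquad(0\le t<L).
\]
Now
\[
S_0=\sum_{u\ge0}a_u,
\qquad
S_{t+1}-\zeta^{-3}S_t=(1-\zeta^{-3})\sum_{u>t}a_u\quad(0\le t\le L-2),
\]
and $\zeta^3\ne1$ because $3\nmid L$. All tail sums of $(a_u)$ vanish, and therefore every $a_u$ is zero. Since $\zeta$ was arbitrary, $y$ is uniform conditional on each value of $\tau$. Together with~\eqref{eq:side}, this proves the lemma.
\end{proof}

\subsection{From tests to planar graphs}

\begin{definition}
Let $\xi$ be a random element of $\{0,1\}^h$. A \emph{uniformity test} is a map $\varphi:\{0,1\}^h\to\Sigma$, and $\xi$ passes it if $\varphi(\xi)$ is uniform. A \emph{balance test} is a pair $E,E'\subseteq\{0,1\}^h$, and $\xi$ passes it if $\Pr(\xi\in E)=\Pr(\xi\in E')$. A \emph{system} is a list of tests together with two sets $E_+,E_-\subseteq\{0,1\}^h$. A \emph{solution} is a distribution of $\xi$ that passes every test, and its \emph{gap} is $\Pr(\xi\in E_+)-\Pr(\xi\in E_-)$.

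The system has \emph{complexity} at most $\sigma$ if $\sigma\ge\max\{h,\log L,2\}$ and each of its maps and sets is computed by a Boolean circuit with at most $\sigma$ gates of fan-in at most two. Here elements of $\Sigma$ are encoded by their base-$7$ digits.
\end{definition}

The coefficient $1$ of $N_1L^2$ in the next proposition is what produces the exponent $\frac12$ in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:realise}
Suppose that a system of complexity at most $\sigma$ has $N_1$ uniformity tests and $N_2$ balance tests. Suppose also that it has a unique solution, whose gap $\delta$ satisfies $0<\delta\le\frac14$. Then there is a planar graph $G$ of bounded degree such that
\[
|V(G)|\le N_1L^2+(N_1L+N_2+1)\sigma^{O(1)}
\qquad\text{and}\qquad
r<\chif(G)\le r(1+\delta).
\]
\end{proposition}

\begin{proof}
For each uniformity test $\varphi$, write $\varphi(\xi)=(y,\tau)$. Add balance tests stating that $\tau$ is uniform and that, for each $t$, every base-$7$ digit of $\bar p_t-2\in\{0,\ldots,L-1\}$ is uniform. These are $O(L\log L)$ tests, computed by circuits of size $\sigma^{O(1)}$. They imply~\eqref{eq:side}. They also hold whenever $\varphi(\xi)$ is uniform, so the solution is unchanged.

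A \emph{register} consists of $h$ bits, and so encodes an arbitrary function $\xi:\Omega\to\{0,1\}^h$. A \emph{module} is a planar gadget drawn in a rectangle. Its terminals are a register on the left side, a register on the right side, and at most two vertices on the top side. It defines the relation that corresponding vertices of the two registers receive equal sets and that one condition of the following kinds holds.
\begin{enumerate}
\item[(a)] The top terminal receives the set $\{\omega:\xi(\omega)\in E\}$.
\item[(b)] $\Pr(\xi\in E)=\Pr(\xi\in E')$.
\item[(c)] For the top terminals $b,b'$, the function $\one_{E_+}(\xi)-\one_{E_-}(\xi)-\one_{b\cap b'}$ takes values in $\{-1,0,1\}$ and has integral zero.
\end{enumerate}

We claim that these modules exist, with bounded degree and $\sigma^{O(1)}$ vertices, whenever the sets involved have circuits of size $\sigma^{O(1)}$. Introduce a bit for each gate, and impose the gates by Lemma~\ref{lem:pointwise}. Condition (a) and the equalities between the registers are then pointwise conditions on at most five vertices each. For (b) and (c), observe that a function $g:\Omega\to\{-1,0,1\}$ has integral zero if and only if
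\begin{equation}\label{eq:balance}
g=\one_{a_1}-\one_{a_2}+\one_{a_3}-\one_{a_4}
\end{equation}
for some unit sets $a_1,\ldots,a_4$. To find such sets, cut $g^{-1}(1)$ into halves $X_1,X_3$, cut $g^{-1}(-1)$ into halves $X_2,X_4$, and use~\eqref{eq:bit}. With four new vertices and~\eqref{eq:balance}, each of (b) and (c) becomes a pointwise condition on a bounded number of vertices. Lemmas~\ref{lem:planar}, \ref{lem:pointwise} and~\ref{lem:small-links} now prove the claim.

Place the following modules in a row, identifying the right register of each with the left register of the next. For every balance test, including the added ones, use a module of kind (b). For every uniformity test $\varphi$, take a copy of $T$, and for each of its boundary vertices $v$ use a module of kind (a) with
\[
E=\{\xi:v\in I(\varphi(\xi))\}.
\]
Place these $4L-4$ modules consecutively, in the order of the boundary cycle. Draw the patch above them, and identify each $v$ with the top terminal of its module. Finally, use one module of kind (c). Call the resulting graph $G_0$, and let $G=G_0+bb'$.

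The graph $G$ is planar and has the stated order. Every vertex lies in at most two modules or patches, so the degree is bounded.

In any $r$-colouring of $G_0$, all registers encode the same random variable $\xi$. It passes the balance tests, and then passes the uniformity tests by Lemma~\ref{lem:patch}. Its distribution is therefore the unique solution, and (c) gives $|b\cap b'|=r\delta>0$. Hence $G$ has no $r$-colouring, and $\chif(G)>r$.

Conversely, choose $\xi$ distributed according to the solution. Colour the patches by Lemma~\ref{lem:patch}, and choose unit sets $b,b'$ whose intersection is a subset of $\{\omega:\xi(\omega)\in E_+\setminus E_-\}$ of measure $r\delta\le1$. This extends to every module and gives an $r$-colouring of $G_0$. In the set of $b'$, replace $b\cap b'$ by the new interval $[r,r+r\delta)$. The result is an $r(1+\delta)$-colouring of $G$.
\end{proof}

\subsection{A system with a very small gap}

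Put $q=L^2$, and let $\F$ be the field of order $q$. Identify $\F$ with $\Sigma$ by reading coordinates over $\F_7$ as base-$7$ digits.

\begin{lemma}\label{lem:system}
Let $m=q^d$ with $d\ge1$, let $R\ge2$ be even, and put $W=m(q-1)$. There is a system of complexity $(\log(Rmq))^{O(1)}$, with $Rm$ uniformity tests and $O(Rm+mq)$ balance tests, that has a unique solution. Its gap satisfies
\[
0<\delta\le m^{-R(W-1)/2}.
\]
\end{lemma}

\begin{proof}
Let $X=\F^d$, with the standard bilinear form $\langle\cdot,\cdot\rangle$. Encode the disjoint union
\[
\Xi=\bigl(\{0,\ldots,R\}\times X\times\F\bigr)\ \sqcup\ \bigl(\F\setminus\{0\}\bigr)
\]
coordinatewise by binary strings of length $O(\log(Rmq))$. A \emph{fibre} is a set $\{(\ell,x,u):u\in\F\}$. List the pairs $(x,u)\in X\times\F$ with $u\ne0$ as $\nu_1,\ldots,\nu_W$. The tests are as follows.
\begin{enumerate}
\item[(T1)] The complement of $\Xi$ has probability zero, and all fibres have the same probability.
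\item[(T2)] Each $v\in\F\setminus\{0\}$ has the same probability as the union of the $Rm-1$ fibres with $\ell\ge1$ and $(\ell,x)\ne(1,0)$.
\item[(T3)] For $1\le\ell\le R$ and $c\in X$, the variable $\varphi_{\ell,c}(\xi)$ is uniform, where
\[
\varphi_{\ell,c}(\xi)=
\begin{cases}
\langle x,c\rangle-u,&\xi=(\ell,x,u),\\
u,&\xi=(\ell-1,c,u),\\
v,&\xi=v\in\F\setminus\{0\},\\
0,&\text{otherwise}.
\end{cases}
\]
\item[(T4)] The point $(0,\nu_1)$ has probability zero, and for $1\le i<W$ the points $(0,\nu_{i+1})$ and $(R,\nu_i)$ have the same probability.
\end{enumerate}
Put $E_+=\{(R,\nu_W)\}$ and $E_-=\{(R,\nu_{W-1})\}$. Conditions (T1), (T2) and (T4) amount to $O(Rm+mq)$ balance tests. Each individual test needs only comparisons with constants and at most one inner product over $\F$, so the complexity is as stated.

The total probability is $1$, so (T1) and (T2) determine the common probability $q\beta$ of the fibres, and $0<\beta\le1$. Write
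\[
\Pr(\xi=(\ell,x,u))=\beta\bigl(1+z_\ell(x,u)\bigr).
\]
Then each $z_\ell$ belongs to the space
\[
\mathcal Z=\Bigl\{z:X\times\F\to\mathbb R\ :\ \sum_{u\in\F}z(x,u)=0\text{ for every }x\in X\Bigr\}.
\]
Define the Radon transform $H$ by
\[
(Hz)(c,v)=\sum_{x\in X}z(x,\langle x,c\rangle-v).
\]
It maps $\mathcal Z$ to $\mathcal Z$. Its matrix is symmetric, being the incidence matrix of the relation $u+v=\langle x,c\rangle$. For $z\in\mathcal Z$,
\begin{equation}\label{eq:radon}
(H^2z)(x',u)=\sum_{x\in X}\sum_{c\in X}z(x,u+\langle x-x',c\rangle)=m\,z(x',u),
\end{equation}
because $\langle x-x',c\rangle$ takes all values equally often when $x\ne x'$. In particular, $\|Hz\|_2=\sqrt m\,\|z\|_2$ on $\mathcal Z$.

The last case in the definition of $\varphi_{\ell,c}$ covers exactly $Rm-1$ fibres. By (T2), for every $v\in\F$, including $v=0$, we thus have
\[
\Pr(\varphi_{\ell,c}(\xi)=v)=(Rm-1)q\beta+\beta\bigl(m+1+(Hz_\ell)(c,v)+z_{\ell-1}(c,v)\bigr).
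\]
Since $Hz_\ell+z_{\ell-1}\in\mathcal Z$, condition (T3) is equivalent to $z_{\ell-1}=-Hz_\ell$ for $1\le\ell\le R$. By~\eqref{eq:radon}, this means that $z_\ell=(-H/m)^\ell z_0$. As $R$ is even,
\[
z_R=\theta z_0,\qquad\text{where }\theta=m^{-R/2}.
\]
Condition (T4) now reads $z_0(\nu_1)=-1$ and $z_0(\nu_{i+1})=\theta z_0(\nu_i)$, that is,
\[
z_0(\nu_i)=-\theta^{\,i-1}\qquad(1\le i\le W).
\]
These values determine $z_0\in\mathcal Z$, and hence every $z_\ell$.

It remains to check that the resulting probabilities are nonnegative. We have $z_0(\nu_i)\ge-1$ and $z_0(x,0)\ge0$. Moreover, $\|z_0\|_2\le\|z_0\|_1\le2/(1-\theta)\le4$. Since $m\ge49$, for $\ell\ge1$ we get
\[
\|z_\ell\|_\infty\le\|z_\ell\|_2=m^{-\ell/2}\|z_0\|_2<1.
\]
So there is exactly one solution. Its gap is $\delta=\beta(\theta^{W-1}-\theta^W)$, which is positive and at most $\theta^{W-1}$.
\end{proof}

\subsection{Growth of the denominators}

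\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n$ be large. Suppose that $L$, $m$ and $R$ are as in Lemma~\ref{lem:system}, with $R\ge L$ and $Rmq\le n$. Then $RmL+mq\le2Rmq/L$. Hence Lemma~\ref{lem:system} and Proposition~\ref{prop:realise} give a planar graph $G$ of bounded degree with
\begin{equation}\label{eq:order}
|V(G)|\le Rmq\left(1+\frac{(\log n)^\kappa}{L}\right),
\end{equation}
where $\kappa\ge1$ is an absolute constant, independent of $L$, $m$ and $R$. Since $\chif(G)>r=L/k$, we have
\[
\frac1{k\den(\chif(G))}\le\chif(G)-r\le\frac{L\delta}{k},
\]
and therefore
\begin{equation}\label{eq:den}
\den(\chif(G))\ge\frac1{L\delta}\ge\frac{m^{R(W-1)/2}}{L}.
\end{equation}

We now choose the parameters. Let $L$ be the least power of $7$ with $L\ge(\log n)^{\kappa+1}$. Let $m$ be the largest power of $q=L^2$ with $m\le n/q^2$. Let $R$ be the largest even integer with
\[
Rmq\left(1+\frac1{\log n}\right)\le n.
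\]
As $n/(mq)\ge q$, we have $R\ge q/2-2\ge L$. By~\eqref{eq:order}, the graph $G$ has at most $n$ vertices, and we add isolated vertices until it has exactly $n$.

The choice of $m$ gives $m>n/q^3$, so $\log m\ge\log n-O(\log\log n)$. The choice of $R$, together with $mq\le n/q$, gives
\[
R(W-1)\ge Rmq\left(1-\frac2q\right)\ge n-O\!\left(\frac n{\log n}\right).
\]
Substituting in~\eqref{eq:den}, we obtain
\[
\log\den(\chif(G))\ge\frac12\,n\log n-O(n\log\log n).
\]
This is the first assertion. The second follows by comparison with~\eqref{eq:upper}.
\end{proof}

\section{Proof of the dichotomy}

For graphs of bounded treewidth, the standard linear programme on a tree decomposition gives both an algorithm and a bound on the denominator.

\begin{proposition}\label{prop:treewidth}
Fix an integer $w\ge0$. If $G$ has $n$ vertices and treewidth at most $w$, then $\den(\chif(G))\le2^{O_w(n)}$, and $\chif(G)$ can be computed in polynomial time.
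\end{proposition}

\begin{proof}
A tree decomposition of width at most $w$ can be found in linear time~\cite{Bodlaender}. After duplicating bags, we may assume that its tree has $O(n)$ nodes and maximum degree at most $3$. Denote the bags by $B_t$, and choose a root $t_0$. Introduce a variable $x_{t,S}\ge0$ for each node $t$ and each independent set $S\subseteq B_t$, including the empty set. For adjacent nodes $t,t'$ and $U\subseteq B_t\cap B_{t'}$, require
\[
\sum_{S\cap B_{t'}=U}x_{t,S}=\sum_{S'\cap B_t=U}x_{t',S'}.
\]
For each vertex $v$, choose one bag $B_t$ containing it and require $\sum_{S\ni v}x_{t,S}=1$. Minimise $\sum_Sx_{t_0,S}$.

For any $r$, an $r$-colouring gives a solution of value $r$, by taking the measures of the Venn regions in each bag. Conversely, given a solution of value $r$, colour the root bag so that its Venn regions have measures $x_{t_0,S}$. On passing from a node $t$ to a child $t'$, subdivide each Venn region of $B_t\cap B_{t'}$ according to the values $x_{t',S'}$. This colours the new vertices and eventually yields an $r$-colouring of $G$. Hence the optimum is $\chif(G)$, and it can be found in polynomial time.

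The constraint matrix has $O(2^wn)$ columns. Each column has at most $w+4$ nonzero entries, all equal to $\pm1$. By Hadamard's inequality, every minor has absolute value at most $(w+4)^{O(2^wn)}$. By Cramer's rule applied to a basic optimal solution, $\den(\chif(G))$ divides a nonzero minor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Robertson and Seymour~\cite{RS} proved that the graphs excluding a fixed planar graph as a minor have bounded treewidth. Part (i) therefore follows from Proposition~\ref{prop:treewidth}. Part (ii) follows from~\eqref{eq:upper} and Theorems~\ref{thm:main} and~\ref{thm:hard}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ATV}
N.~Alon, Zs.~Tuza and M.~Voigt.
Choosability and fractional chromatic numbers.
\emph{Discrete Mathematics}, 165--166:31--38, 1997.

\bibitem{AV}
N.~Alon and V.~H. V\~u.
Anti-Hadamard matrices, coin weighing, threshold gates, and indecomposable hypergraphs.
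\emph{Journal of Combinatorial Theory, Series A}, 79:133--160, 1997.

\bibitem{Bodlaender}
H.~L. Bodlaender.
A linear-time algorithm for finding tree-decompositions of small treewidth.
\emph{SIAM Journal on Computing}, 25:1305--1317, 1996.

\bibitem{BHKS}
M.~Bonamy, K.~Hylasov\'a, T.~Kaiser and J.-S. Sereni.
Lower bound on the maximum denominator of fractional chromatic numbers.
\emph{The Electronic Journal of Combinatorics}, 33(2):P2.38, 2026.

\bibitem{Chiu}
M.-K. Chiu, S.~Felsner, M.~Scheucher, F.~Schr\"oder, R.~Steiner and B.~Vogtenhuber.
Coloring circle arrangements: new $4$-chromatic planar graphs.
\emph{European Journal of Combinatorics}, 2024.

\bibitem{CGJ}
V.~Chv\'atal, M.~R. Garey and D.~S. Johnson.
Two results concerning multicoloring.
\emph{Annals of Discrete Mathematics}, 2:151--154, 1978.

\bibitem{Fisher}
D.~C. Fisher.
Fractional colorings with large denominators.
\emph{Journal of Graph Theory}, 20:403--409, 1995.

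\bibitem{GJS}
M.~R. Garey, D.~S. Johnson and L.~Stockmeyer.
Some simplified NP-complete graph problems.
\emph{Theoretical Computer Science}, 1:237--267, 1976.

\bibitem{GKLT}
J.~Gimbel, A.~K\"undgen, B.~Li and C.~Thomassen.
Fractional coloring methods with applications to degenerate graphs and graphs on surfaces.
\emph{SIAM Journal on Discrete Mathematics}, 33:1415--1430, 2019.

\bibitem{GLS}
M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver.
The ellipsoid method and its consequences in combinatorial optimization.
\emph{Combinatorica}, 1:169--197, 1981.

\bibitem{Hastad}
J.~H\aa stad.
On the size of weights for threshold gates.
\emph{SIAM Journal on Discrete Mathematics}, 7:484--492, 1994.

\bibitem{McColl}
W.~F. McColl.
Planar crossovers.
\emph{IEEE Transactions on Computers}, C-30:223--225, 1981.

\bibitem{RS}
N.~Robertson and P.~D. Seymour.
Graph minors. V. Excluding a planar graph.
\emph{Journal of Combinatorial Theory, Series B}, 41:92--114, 1986.

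\bibitem{XZ}
X.~Xu and X.~Zhu.
Bounds on the maximum denominator of fractional chromatic numbers.
arXiv:2610.41771, 2026.

\end{thebibliography}
\end{document}
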